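\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[left=1in,top=1.2in,right=1in,bottom=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\bfseries A counting proof of the non-existence of some Moore polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moore polygons are the extremal graphs for a bound of Cioab\u{a}, Koolen, Nozaki, and Vermette on the order of a regular graph in terms of its valency $k$ and its second eigenvalue. Cioab\u{a}, Gupta, Nozaki, and Xiang showed that, for $k\geq 3$, a Moore polygon of diameter $3$ with second eigenvalue $\sqrt{k}$ must have $k=4$, and that none of diameter $4$ has second eigenvalue $\sqrt{2k-1}$. Their proofs depend on the rationality theorem of Bannai and Ito.

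We prove both results directly from the definition of a distance-regular graph, without using eigenvalues. An inclusion between two sets of neighbors disposes of every case but one, and a count of closed walks disposes of the last. We also shorten the determination of the maximum orders of connected $4$-regular and $5$-regular graphs with second eigenvalue at most $\sqrt2$.
\end{abstract}

\section{Introduction}

For a connected $k$-regular graph $G$, write $\lambda_2(G)$ for the second largest eigenvalue of its adjacency matrix. The spectral Moore problem asks for the largest number $v(k,\theta)$ of vertices that $G$ can have when $\lambda_2(G)\leq\theta$. For $k\geq3$, this number is finite exactly when $\theta<2\sqrt{k-1}$, by the Alon--Boppana theorem \cite{Alon} and the theorem of Marcus, Spielman, and Srivastava \cite{MSS}. For exact values, see \cite{CGNX,CKNV,Gupta}.

A \emph{Moore polygon} of diameter $d\geq 2$ is a distance-regular graph with intersection array
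\begin{equation}\label{eq:array}
\{b_0,\ldots,b_{d-1};\ c_1,\ldots,c_d\}=\{k,k-1,\ldots,k-1;\ 1,\ldots,1,c\}.
\end{equation}
These graphs enter the problem as follows. Let $\theta$ be the second largest eigenvalue of the tridiagonal matrix with row sums $k$ whose upper and lower diagonals are the two halves of \eqref{eq:array}. Cioab\u{a}, Koolen, Nozaki, and Vermette \cite{CKNV} derived from the linear programming method of \cite{Nozaki} that
\begin{equation}\label{eq:bound}
v(k,\theta)\leq 1+\sum_{i=0}^{d-2}k(k-1)^i+\frac{k(k-1)^{d-1}}{c},
\end{equation}
and that only a Moore polygon can attain this bound. When $1<c<k$, Bannai and Ito \cite{BI} established the rationality of the eigenvalues of a Moore polygon, and Damerell and Georgiacodis \cite{DG} deduced that $d\leq5$.

In Section \ref{sec:polygons}, we give a short proof of the main result of Cioab\u{a}, Gupta, Nozaki, and Xiang \cite[Theorems 2.2 and 2.3]{CGNX}. It consists of two statements about valencies $k\geq3$:
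\begin{enumerate}
\item The array
\[
\{k,k-1,k-1;\ 1,1,k-\sqrt{k}\}
\]
belongs to a distance-regular graph only if $k=4$.
\item The array
\[
\{k,k-1,k-1,k-1;\ 1,1,1,k-\sqrt{2k-1}\}
\]
never belongs to a distance-regular graph.
\end{enumerate}

The proof in \cite{CGNX} factors the characteristic polynomial of each array, invokes \cite{BI} to see that all roots must be integers, and then solves one Diophantine problem for a quadratic factor and another for a cubic factor. We need none of these steps, and we quote no other theorem in their place. A Moore polygon with $c<k$ satisfies $c\leq k-c$. This proves the first statement and reduces the second to $k=5$, where we count closed walks of length $9$.

Both tools are classical. The inequality is the monotonicity of the numbers $c_i$ in the bipartite double; see Brouwer, Cohen, and Neumaier \cite[Theorem 1.11.1 and Proposition 4.1.6]{BCN}, and also \cite[Section 5.5]{BCN}. Counting short cycles to obtain a divisibility condition was used for Moore graphs by Friedman \cite{Friedman}; see also \cite{JFJ}. Our contribution is the observation that these two tools suffice, and we prove what we use in full.

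In Section \ref{sec:sqrt2}, which is not needed for the main result, we shorten the proofs in \cite{CGNX} of
\[
v(4,\sqrt2)=14,\qquad v(5,\sqrt2)=v(5,\sqrt5-1)=16.
\]

\section{The non-existence of two families of Moore polygons}\label{sec:polygons}

Write $\partial(x,y)$ for the distance between two vertices and $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$. By definition, a connected $k$-regular graph of diameter $d$ is distance-regular with intersection array $\{b_0,\ldots,b_{d-1};c_1,\ldots,c_d\}$ if, for all $x$ and $i$, each vertex of $\Gamma_i(x)$ has $c_i$ neighbors in $\Gamma_{i-1}(x)$ and $b_i$ neighbors in $\Gamma_{i+1}(x)$, where $c_0=b_d=0$. Its other $k-b_i-c_i$ neighbors lie in $\Gamma_i(x)$. For the array \eqref{eq:array} and any vertex $x$, this gives:
\begin{itemize}
\item[(a)] if $i<d$, then $\Gamma_i(x)$ contains no edge;
\item[(b)] each vertex of $\Gamma_d(x)$ has $c$ neighbors in $\Gamma_{d-1}(x)$ and $k-c$ neighbors in $\Gamma_d(x)$.
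\end{itemize}

\begin{lemma}\label{lem:half}
If a Moore polygon has $c<k$, then $c\leq k-c$.
\end{lemma}
\begin{proof}
Fix a vertex $x$. Since $k-c>0$, there is an edge $yz$ inside $\Gamma_d(x)$. Let $w$ be any of the $c$ neighbors of $x$ in $\Gamma_{d-1}(y)$. Then $\partial(w,z)\geq\partial(x,z)-1=d-1$, and equality would put the edge $yz$ inside $\Gamma_{d-1}(w)$, contrary to (a). Hence $w$ is one of the $k-c$ neighbors of $x$ in $\Gamma_d(z)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2]{CGNX}}]\label{thm:three}
If $k\geq3$ and a distance-regular graph has intersection array $\{k,k-1,k-1;1,1,k-\sqrt{k}\}$, then $k=4$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:half} gives $k-\sqrt{k}\leq\sqrt{k}$, so $k\leq4$. As $k-\sqrt{k}$ is an integer, $k\neq3$.
\end{proof}

The exception $k=4$ is realized by the Odd graph $O_4$, for which Lemma \ref{lem:half} holds with equality.

\begin{theorem}[{\cite[Theorem 2.3]{CGNX}}]\label{thm:four}
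If $k\geq3$, then no distance-regular graph has intersection array $\{k,k-1,k-1,k-1;1,1,1,k-\sqrt{2k-1}\}$.
\end{theorem}
\begin{proof}
Suppose that $G$ is such a graph. Then $s=\sqrt{2k-1}$ is an odd integer and $s\geq3$. Lemma \ref{lem:half} gives $k\leq 2s$, that is, $s^2+1\leq4s$. Thus $s=3$, and the array is $\{5,4,4,4;1,1,1,2\}$. From $b_i|\Gamma_i(x)|=c_{i+1}|\Gamma_{i+1}(x)|$, the sets $\Gamma_i(x)$ have sizes $1,5,20,80,160$, so $G$ has $266$ vertices.

We count the closed walks $x_0,x_1,\ldots,x_9=x_0$. As $9$ is odd, some step $x_ix_{i+1}$ leaves the distance from $x_0$ unchanged. By (a), this step lies inside $\Gamma_4(x_0)$. At least four steps precede it and at least four follow it, so it is $x_4x_5$. There are $266$ choices for $x_0$, then $160$ for $x_4$, and then $3$ for $x_5$ by (b). Each of $x_4$ and $x_5$ is joined to $x_0$ by $c_1c_2c_3c_4=2$ walks of length $4$. The number of closed walks is therefore
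\[
266\cdot160\cdot3\cdot2^2,
\]
which is not divisible by $9$.

Consequently, the action of $\mathbf{Z}_9$ on these walks by cyclic shifts has an orbit of size $1$ or $3$. A walk in this orbit has $x_3=x_0$. Then $x_1x_2$ is an edge inside $\Gamma_1(x_0)$, contrary to (a).
\end{proof}

\section{$v(4,\sqrt2)$ and $v(5,\sqrt2)$}\label{sec:sqrt2}

In this section, we treat the valencies $4$ and $5$ together. The configurations come from \cite[Section 5]{CGNX}: a shortest cycle, some vertices far from it and, in the last case, two of its neighbors. We replace the quotient matrices used there by three test vectors.

Let $G$ be a connected $k$-regular graph of order $n$ with adjacency matrix $A$ and $\lambda_2(G)\leq\sqrt2$. Splitting a real vector $f$ into a multiple of the all-ones vector $\mathbf1$ and a vector orthogonal to $\mathbf1$, we obtain
\begin{equation}\label{eq:test}
f^{\top}Af-\sqrt2\,f^{\top}f\leq\varepsilon\,(\mathbf1^{\top}f)^2,
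\qquad\text{where }\varepsilon=\frac{k-\sqrt2}{n}.
\end{equation}
Each vector below is zero wherever it is not specified, and no edge joins a positive entry to a negative one. Hence ignoring some edges gives a lower bound on $f^{\top}Af$.

\begin{proposition}[{\cite[Propositions 3.2, 5.1 and 5.2]{CGNX}}]
We have $v(4,\sqrt2)=14$ and $v(5,\sqrt2)=v(5,\sqrt5-1)=16$.
\end{proposition}
\begin{proof}
The lower bounds come from the co-Heawood graph ($k=4$, $n=14$, $\lambda_2=\sqrt2$) and the folded $5$-cube ($k=5$, $n=16$, $\lambda_2=1$). Since $1<\sqrt5-1<\sqrt2$ and a $5$-regular graph has even order, it remains to exclude a graph $G$ as above with $k=4$, $n\geq15$ or with $k=5$, $n\geq18$. In both cases $\varepsilon<1/5$.

First let $f$ be $2$ at one vertex and $1$ on its neighbors. Then \eqref{eq:test} gives
\[
n\leq\frac{(k-\sqrt2)(k+2)^2}{4k-\sqrt2\,(k+4)}<25\qquad(k=4,5).
\]
Let $g$ be the girth of $G$. If $k=5$ and $g\geq5$, counting from a vertex gives $n\geq1+5+20=26$. If $k=4$ and $g\geq6$, counting from an edge gives $n\geq2(1+3+9)=26$. So either $g\leq4$, or $(k,g)=(4,5)$ and $n\geq1+4+12=17$. In the latter case, $n=17$ would make $G$ a Moore polygon with array $\{4,3;1,1\}$. Counting as in Theorem \ref{thm:four}, it would have $17\cdot12\cdot3$ closed walks of length $5$, although these fall into orbits of size $5$. Thus $g=5$ implies $k=4$, $n\geq18$ and $\varepsilon<0.15$.

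Let $H$ be a cycle of length $g$, and let $W$ be the set of vertices at distance at least $2$ from $H$. At most $g(k-2)$ vertices are at distance $1$ from $H$, so
\begin{equation}\label{eq:far}
|W|\geq n-g(k-1).
\end{equation}
Suppose $|W|\geq3$, and let $f$ be $2$ on $H$ and $-1$ on three vertices of $W$. Then \eqref{eq:test} gives
\[
8g-\sqrt2\,(4g+3)\leq\varepsilon\,(2g-3)^2.
\]
For $g=3,4,5$, the left side exceeds $2.7$, $5.1$, $7.4$, while the right side is less than $1.8$, $5$, $7.35$, respectively. This is a contradiction.

Hence $|W|\leq2$. By \eqref{eq:far}, this forces $(k,g,n)=(5,4,18)$ and $|W|=2$. Of the $12$ vertices at distance $1$ from $H$, at most $10$ have a neighbor in $W$. Choose two that do not, and let $f$ be $1$ on these two, $4$ on $H$, and $-2$ on $W$. Now \eqref{eq:test} gives
\[
39.3<144-74\sqrt2\leq14^2\varepsilon<39.2,
\]
again a contradiction.
\end{proof}

\end{document}
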